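\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\T}{\mathbf T^\dagger}
\newcommand{\TT}{\mathbb T}
\newcommand{\bA}{\mathbb A}
\newcommand{\J}{\mathbf J}
\newcommand{\F}{\mathbf f}
\newcommand{\fr}{\mathfrak}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
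\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[The definite main conjecture for Hida families]{The definite anticyclotomic main conjecture for residually irreducible Hida families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove one integral divisibility in the two-variable definite anticyclotomic main conjecture for every residually irreducible Hida family at a prime $p\geq5$. We deduce the equality from the cyclotomic main conjecture for classical newforms. The prime $p$ may be inert or anomalous, the coefficient ring need not be regular, and multiplicity one may fail. If the residual representation is unramified at an inert prime dividing the level, the $p$-adic $L$-function of Longo--Vigni has to be corrected by a monodromy factor.
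\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p\geq5$ be a prime and $N$ a positive integer prime to $p$. Let $\I$ be the normalisation of a primitive branch of the ordinary Hecke algebra of tame level $\Gamma_0(N)$, and let $\F=\sum\mathbf a_nq^n\in\I[[q]]$ be the corresponding Hida family. Choose either of the two critical characters $\theta:\Z_p^\times\to\I^\times$ (see \S\ref{families}). We write $\T$ for the resulting self-dual twist of the big Galois representation and $\bar\rho$ for the residual representation of $\T$. We put $\mathbf A^\dagger=\T\otimes_\I\I^\vee$, where $\vee$ is Pontryagin duality.

Let $K$ be an imaginary quadratic field, with discriminant $D_K$ prime to $Np$ and quadratic character $\epsilon_K$. Write $N=N^+N^-$, where the primes dividing $N^+$ split in $K$ and those dividing $N^-$ are inert. The following is in force throughout.

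\begin{assumption}\label{ass}
The representation $\bar\rho$ is absolutely irreducible, and $N^-$ is square-free with an odd number of prime factors.
\end{assumption}

Let $K_\infty/K$ be the anticyclotomic $\Z_p$-extension and $\Gamma_\infty$ its Galois group. Put $\Lambda=\I[[\Gamma_\infty]]$, and let $*$ be the involution of $\Lambda$ which inverts $\Gamma_\infty$. We study the dual
\[\fr X=\tilde H^1_{f,\mathrm{Iw}}(K_\infty,\mathbf A^\dagger)^\vee\]
of Nekov\'a\v r's extended Selmer group, with unramified conditions away from $p$. From Gross points, Longo and Vigni \cite{LV} construct a big theta element $\Theta=\Theta_\infty(\F)\in\J[[\Gamma_\infty]]$, where $\J$ is a quaternionic Hecke module of rank one over $\I$. When $\I$ is regular and $\J\simeq\I$, they conjecture that $\Theta\Theta^*$ generates the characteristic ideal of $\fr X$ \cite[Conjecture 9.12]{LV}.

Kim and Longo \cite[Theorem 1.1]{KL} prove this conjecture when $\I$ is regular, $p$ splits in $K$, $p$ is non-anomalous, $\F$ has a specialisation of trivial character and weight $k\equiv2\pmod{p-1}$, and $\bar\rho$ is ramified at every prime dividing $N^-$. Our aim is to remove these hypotheses.

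Removing the last one changes the statement. For $q\mid N^-$, let $\fr t_q\subseteq\I$ be the ideal generated by the matrix entries of $\tau-1$ on $\T$, for $\tau$ in the inertia group at $q$. Put $\fr t=\prod_{q\mid N^-}\fr t_q$. We show in \S\ref{Lfunction} that $\J$, free or not, carries a symmetric $\I$-valued pairing $\langle\ ,\ \rangle$ whose values generate $\fr t$, and that such a pairing is unique up to a unit. We define
\[\mathcal L_p(\F/K)=\langle\Theta,\Theta^*\rangle\in\Lambda.\]
If $\bar\rho$ is ramified at every $q\mid N^-$, then $\J\simeq\I$ and $\mathcal L_p(\F/K)$ is $\Theta\Theta^*$ up to a unit. Our first result needs nothing beyond Assumption \ref{ass}.

\begin{theorem}\label{A}
The element $\mathcal L_p(\F/K)$ is non-zero, and $\fr X$ is a finitely generated torsion $\Lambda$-module. The ideal $\Char_\Lambda(\fr X)$ is principal and contains $\mathcal L_p(\F/K)$.
\end{theorem}

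For the opposite divisibility we use one inclusion in the cyclotomic main conjecture for classical ordinary newforms congruent to $\F$ or to $\F\otimes\epsilon_K$. We call this input (Cyc) and state it in \S\ref{cyc}.

\begin{theorem}\label{B}
If \textup{(Cyc)} holds, then
\[\Char_\Lambda(\fr X)=\bigl(\mathcal L_p(\F/K)\bigr).\]
In particular, this equality holds in each of the following cases.
\begin{itemize}
\item[(a)] The character $\theta$ is trivial on $\boldsymbol\mu_{p-1}$, and $\bar\rho$ is ramified at some prime $q\,\Vert\,N$.
\item[(b)] The restriction of $\bar\rho$ to $G_{\Q(\boldsymbol\mu_p)}$ is absolutely irreducible, granting the results of the preprints \cite{Xu1,Xu2} on the branch through the central point.
\end{itemize}
\end{theorem}

In case (a), (Cyc) is a theorem of Skinner--Urban, so this case is unconditional. It contains \cite[Theorem 1.1]{KL} for the critical character which is trivial on $\boldsymbol\mu_{p-1}$. Case (b) covers every weight class and both critical characters, and nothing else in the paper depends on \cite{Xu1,Xu2}. The only families outside (b) are those with $p\equiv3\pmod4$ and $\bar\rho$ induced from $\Q(\sqrt{-p})$. For these, the equality remains conditional on (Cyc).

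Suppose that (Cyc) holds and $\J\simeq\I$. Then Theorem \ref{B} reads $\Char_\Lambda(\fr X)=\fr t\cdot(\Theta\Theta^*)$. Thus the uncorrected equality $\Char_\Lambda(\fr X)=(\Theta\Theta^*)$ holds \emph{if and only if} $\bar\rho$ is ramified at every prime dividing $N^-$. For a single form of weight two, the corresponding difference of $\mu$-invariants was found by Pollack--Weston \cite{PW}.

We also obtain a result over $K$. Let $\mathcal J_0\in\J$ be the value of $\Theta$ at the trivial character. For an arithmetic prime $\kappa:\I\to F_\kappa$, put $V_\kappa^\dagger=\T\otimes_\I F_\kappa$.

\begin{theorem}\label{C}
If $\mathcal J_0$ has non-zero image in $\J\otimes_\I F_\kappa$, then $\tilde H^1_f(K,V^\dagger_\kappa)=0$. If $\mathcal J_0$ is not torsion, then $\tilde H^1_f(K,\T)$ is a torsion $\I$-module. Under \textup{(Cyc)} both converses hold.
\end{theorem}

The first assertion was conjectured in \cite{LV}, and the converse of the second extends \cite[Theorem 1.2]{KL}.

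For a single form, the Euler system divisibility goes back to Bertolini--Darmon \cite{BD05}, with refinements in \cite{Ho06,PW,CH15}. Equalities are proved in \cite{SU,BCK,Sw,BLV,LPV} under various hypotheses on the residual representation. Among these, \cite{BLV} allows inert non-anomalous primes for elliptic curves. Lei--Neamti \cite{LN} prove one divisibility at potentially ordinary primes. For families, the variation of Iwasawa invariants is studied in \cite{CKL}, and B\"uy\"ukboduk--Lei \cite{BL} obtain, under further hypotheses, one containment for twists of a family at an inert prime.

The proof in \cite{KL} restricts the three-variable theorem of \cite{SU} to the anticyclotomic line, which requires $p$ to split. Our proofs combine the following ingredients instead.
\begin{itemize}
\item An Euler system argument in the style of \cite{BD05,Ho06}, run at arbitrary $p$-adic points of $\Lambda$. We raise the level at Kolyvagin primes, as in \cite{BD99}; these exist whatever the image of $\bar\rho$. The local error terms, including the anomalous ones, are supported in codimension two.
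\item A substitute for Ihara's lemma (Proposition \ref{ihara}), which uses CM points in the spirit of \cite{Va}. It gives a description of $\J$ (Theorem \ref{structure}) which replaces multiplicity one. This description is related to Manning's theorem on multiplicity $2^k$ \cite{Man}.
\item W.~Zhang's strategy of lowering the Selmer rank and then applying a rank zero formula \cite{Zh}. As in Sweeting's work \cite{Sw}, we lift congruences modulo high powers of $p$ by the method of \cite{FKP}. Periods are compared following Ribet--Takahashi \cite{RT}; see also \cite{BKM}.
\end{itemize}

\section{Selmer groups of Hida families and their control theorem}

\subsection{Ordinary families and critical characters}\label{families}
Let $\varepsilon$ be the cyclotomic character and $\omega$ its reduction. Frobenius elements are arithmetic. A critical character is a continuous character $\theta:\Z_p^\times\to\I^\times$ whose square specialises to $u\mapsto\psi(u)u^{k-2}$ at each arithmetic prime of weight $k$ and nebentypus $\psi$. We also view $\theta$ as a Galois character via $\varepsilon$. For a prime $\ell\neq p$, put $a_\ell=\mathbf a_\ell\theta(\ell)^{-1}$. We use the following standard facts; see \cite[\S2]{Ho07} and \cite[\S12.7]{Ne06}.
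\begin{itemize}
\item The module $\T$ is free of rank two with determinant $\varepsilon$. It is unramified at $\ell\nmid Np$, and $\Frob_\ell$ has trace $a_\ell$.
\item Over $\Q_p$ there is an exact sequence $0\to\mathbf T^+\to\T\to\mathbf T^-\to0$ of free modules. The action on $\mathbf T^-$ is by $\eta\theta^{-1}$, where $\eta$ is unramified and $\eta(\Frob_p)=\mathbf a_p$.
\item Let $V$ be the generic fibre of $\T$ or an arithmetic specialisation. If $q^2\mid N$, then $a_q=0$ and $V_{I_q}=0$. If $q\,\Vert\,N$, then $a_q=\pm1$ and $V|_{G_{\Q_q}}$ is a ramified extension of $\mu_q$ by $\mu_q\varepsilon$. Here $\mu_q$ is the unramified character with $\mu_q(\Frob_q)=a_q$.
\end{itemize}
The residual inertial characters $\omega\bar\theta$ and $\bar\theta^{-1}$ at $p$ are distinct, since their ratio is an odd power of $\omega$. So $\bar\rho$ is automatically $p$-distinguished. Since $(D_K,Np)=1$, the groups $G_K$ and $G_\Q$ have the same image in $\mathrm{Aut}(\T)$.

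\begin{lemma}\label{image}
\textup{(1)} The image of $G_K$ in $\mathrm{Aut}(\T)$ contains a scalar whose square is residually non-trivial.

\textup{(2)} If $p\equiv1\pmod4$, the restriction of $\bar\rho$ to $G_{\Q(\sqrt p)}$ is absolutely irreducible.
\end{lemma}

\begin{proof}
By Dickson's classification, the abelianisation of the projective image of $\bar\rho$ has exponent at most $3$. Hence $\det\bar\rho=\omega$ does not factor through the projective image. This gives a residual scalar as in (1), and a lift of order prime to $p$ is again a scalar.

If (2) fails, then $\bar\rho$ is induced from $\Q(\sqrt p)$. An inertia element on which $\omega$ is a non-square then has trace zero. But the ratio of its eigenvalues is a non-square in $\mathbb F_p$, whereas $-1$ is a square.
\end{proof}

\subsection{Iwasawa algebras over normal rings}
The ring $\Lambda$ is a complete local normal domain. The characteristic ideal of a finitely generated torsion module $X$ consists of the elements whose valuation at each height one prime $\fr P$ is at least $\len X_{\fr P}$.

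Call an ideal \emph{large} if it lies in no prime of height one. An ideal is large if it contains a non-zero element of $\I$ and an element outside $\fr m_\I\Lambda$.

A \emph{point} is a local homomorphism $x:\Lambda\to\cO$, where $\cO$ is the valuation ring of a finite extension of $\Q_p$. We write $\varpi$ for a uniformiser of $\cO$ and $\ord$ for the valuation with $\ord\varpi=1$. The next lemma is a variant of \cite[7.3.6]{dJ}.

\begin{lemma}\label{integral}
Let $a,h\in\Lambda$ with $h\ne0$. If $\ord x(a)\geq\ord x(h)$ for every point $x$ with $x(h)\neq0$, then $h$ divides $a$.
\end{lemma}

\begin{proof}
Otherwise $a/h$ is not integral over $\Lambda$. Then $b=h/a$ is not a unit of $\Lambda[b]$, so $(\fr m_\Lambda,b)$ is a maximal ideal of $\Lambda[b]$. In the completion at this ideal, $ph$ is not nilpotent, by flatness. Divide the completion by a prime which is maximal among those not containing $ph$. The quotient is a one-dimensional complete local domain of characteristic zero with finite residue field, so it is finite over $\Z_p$. This gives a point $x$ with $x(h)\neq0$ and $\ord x(h)>\ord x(a)$.
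\end{proof}

\subsection{Selmer groups over the Iwasawa algebra}
Let $\Psi:G_K\to\Gamma_\infty\subset\Lambda^\times$ be the inverse of the natural projection. Put $\TT=\T\otimes_\I\Lambda(\Psi)$, and define $\TT^\pm$ in the same way. Put $\bA=\TT^\vee(1)$ and $\bA^-=(\TT^+)^\vee(1)$. For a place $v$ of $K$ above a prime $q\mid N$, define
\[E_v=1-(a_q/q)^{[K_v:\Q_q]}\,\Psi(\Frob_v),\qquad E=\prod_{v\mid N}E_v.\]
Thus $E_v$ is the determinant of $1-\Frob_v$ on the generic fibre of $\TT(-1)_{I_v}$. Recall that $H^2(K_v,Y)=Y(-1)_{G_{K_v}}$ for compact modules $Y$, by local duality.

\begin{lemma}\label{large}
For $v\mid p$, the Fitting ideal $\fr d_v$ of $H^2(K_v,\TT^+)$ is large. For $v\mid N^+$, the Fitting ideal of $H^2(K_v,\TT)$ is $E_v\fr d_v$ with $\fr d_v$ large.
\end{lemma}

\begin{proof}
In both cases $\Psi$ is non-trivial on $G_{K_v}$. For $v\mid p$, the ideal $\fr d_v$ is generated by the values of $\eta^{-1}\theta\Psi-1$, so it is not contained in $\fr m_\I\Lambda$. Inertia has open image in $\Gamma_\infty$, so $\ker\Psi$ contains an element of the Weil group of some degree $d\neq0$. This gives an element $\mathbf a_p^{-d}\theta(u)-1$ of $\fr d_v\cap\I$. It is non-zero, because at a weight two prime with non-trivial nebentypus $\theta$ has finite order and $\mathbf a_p$ has complex absolute value $\sqrt p$.

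For $v\mid N^+$, the contribution of the $\I$-torsion of $(\T)_{I_v}$ to $H^2(K_v,\TT)$ is killed by a non-zero element of $\I$ and by a monic polynomial in $\Psi(\Frob_v)$. It is therefore pseudo-null. The torsion-free quotient contributes $E_v$ at every height one prime.
\end{proof}

Let $G_{K,Np}$ be the Galois group of the maximal extension of $K$ unramified outside $Np$. Consider the Selmer complex with no condition at the places dividing $N$:
\[C^\bullet=\mathrm{Cone}\Bigl(R\Gamma(G_{K,Np},\TT)\longrightarrow\bigoplus_{v\mid p}R\Gamma(K_v,\TT^-)\Bigr)[-1].\]
It is perfect, commutes with base change, and has Euler characteristic zero. Since $H^0(K,\bar\rho)=0$, its residual cohomology lies in degrees $1$ and $2$. So it is represented by a square matrix over $\Lambda$ in these degrees. Let $F\in\Lambda$ be the determinant of this matrix.

Let $\Sel_0(\bA)$ be the kernel of the map
\begin{equation}\label{loc}
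H^1(G_{K,Np},\bA)\longrightarrow\bigoplus_{v\mid N}H^1(K_v,\bA)\oplus\bigoplus_{v\mid p}H^1(K_v,\bA^-).
\end{equation}
By Poitou--Tate duality, \eqref{loc} is surjective if $H^1(C^\bullet)=0$, and there is an exact sequence
\begin{equation}\label{PT}
0\to\Sel_0(\bA)^\vee\to H^2(C^\bullet)\to\bigoplus_{v\mid N}H^2(K_v,\TT)\oplus\bigoplus_{v\mid p}H^2(K_v,\TT^+)\to0.
\end{equation}
The same statements hold for the specialisation of $\TT$ at any point.

\begin{proposition}\label{char}
If $F\neq0$, then $\fr X$ is finitely generated and torsion, and $\Char_\Lambda(\fr X)=(F/E)$. This ideal is stable under $*$.
\end{proposition}

\begin{proof}
By Shapiro's lemma, the strict Greenberg Selmer group of $\mathbf A^\dagger$ over $K_\infty$ is the inverse image $\Sel(\bA)$ of $\bigoplus_{v\mid N}H^1_{\rm ur}(K_v,\bA)$ under \eqref{loc}. The extended Selmer group surjects onto it, with kernel a quotient of $\bigoplus_{v\mid p}H^0(K_v,\bA^-)$ \cite[Lemma 9.6.3]{Ne06}. The dual of this kernel is pseudo-null by Lemma \ref{large}.

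Since $F\neq0$, the map \eqref{loc} is surjective. The modules $H^1_{\rm ur}(K_v,\bA)^\vee$ and $H^2(K_v,\TT)$ are the kernel and cokernel of $1-\Frob_v$ on $\TT(-1)_{I_v}$. At a height one prime, the length of the cokernel exceeds that of the kernel by the valuation of $E_v$. The formula now follows from \eqref{PT} and Lemma \ref{large}. Finally, complex conjugation is a $*$-semilinear automorphism of the Selmer group.
\end{proof}

\subsection{The control theorem}
For a point $x$, let $T_x=\TT\otimes_{\Lambda,x}\cO$, $V_x=T_x[1/p]$ and $A_x=V_x/T_x$. Call $x$ \emph{regular} if $x(\fr t)\neq0$ and the local groups $H^0$ and $H^2$ vanish for $V_x$ at each $v\mid N$ and for $V_x^\pm$ at each $v\mid p$. All points outside the zero locus of some non-zero element of $\Lambda$ are regular.

Let $x$ be regular. Define a Selmer structure $\cF$ on $V_x$ by $H^1(K_v,V_x^+)$ at $v\mid p$ and by the unramified condition elsewhere. Note that $H^1(K_v,V_x)=0$ for $v\mid N$. Propagate $\cF$ to $T_x$, $T_x/\varpi^i$ and $A_x$. Complex conjugation identifies $T_x$ with its Tate dual, and $\cF$ is self-dual under this identification. Put $\Sel(x)=H^1_\cF(K,A_x)$. Put $\delta(x)=\sum_{v\mid pN^+}\delta_v(x)$, where
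\[\delta_v(x)=\begin{cases}\len H^2(K_v,T_x)-\ord x(E_v)&\text{if }v\mid N^+,\\
\len H^2(K_v,T_x^+)+\len\bigl(H^1_\cF(K_v,T_x)/H^1(K_v,T_x^+)\bigr)&\text{if }v\mid p.\end{cases}\]

\begin{theorem}\label{control}
Let $x$ be regular with $\Sel(x)$ finite. Then $x(F)\neq0$ and
\[\ord x(F)-\ord x(E)=\len\Sel(x)+\ord x(\fr t)+\delta(x).\]
Moreover, $\delta(x)\leq\ord x(\fr d)$ for a large ideal $\fr d$ independent of $x$.
\end{theorem}

\begin{proof}
We have $H^1_\cF(K,T_x)=0$. By Poitou--Tate duality, the length of $\Sel_0(T_x^\vee(1))$ therefore exceeds that of $\Sel(x)$ by the sum of the lengths of the groups $H^1_\cF(K_v,T_x)/H^1(K_v,T_x^+)$ for $v\mid p$. For $q\mid N^-$, the $G_{K_q}$-module $T_x(-1)_{I_q}$ is an extension of $\cO(-1)$ by the trivial module $\cO/x(\fr t_q)\cO$. So $H^2(K_q,T_x)$ has length $\ord x(\fr t_q)+\ord x(E_q)$. The formula follows from \eqref{PT} at $x$.

For $v\mid p$, the group $H^1_\cF(K_v,T_x)/H^1(K_v,T_x^+)$ embeds in $H^1(K_v,T_x^-)_{\rm tors}=H^0(K_v,A_x^-)$, which is dual to $H^2(K_{\bar v},T_x^+)$. So we may take $\fr d=\prod_{v\mid N^+}\fr d_v\prod_{v\mid p}\fr d_v^2$.
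\end{proof}

\begin{lemma}\label{constancy}
Let $x$ be regular and $v\mid Np$. The following holds for all sufficiently large $\nu$. Let $T$ be a $G_{K_v}$-lattice over $\cO$, with a filtration if $v\mid p$, such that $T/\varpi^\nu\simeq T_x/\varpi^\nu$ compatibly with the filtrations. Then $T$ satisfies the vanishing conditions above. The lengths occurring in $\delta_v$ and the subspace $H^1_\cF(K_v,T/\varpi)$ are the same for $T$ as for $T_x$.
\end{lemma}

\begin{proof}
Choose $e$ such that $\varpi^{e-1}$ kills $H^2(K_v,Y)$ and $H^0(K_v,Y\otimes\Q_p/\Z_p)$ for $Y=T_x$, and also for $Y=T_x^\pm$ if $v\mid p$. Take $\nu\geq4e$. These groups can be read off modulo $\varpi^e$, so they are the same for $T$. The group $H^1_\cF(K_v,T)/H^1(K_v,T^+)$ is the kernel of $H^1(K_v,T^-)_{\rm tors}\to H^2(K_v,T^+)$, which can be read off modulo $\varpi^{2e}$.

Finally, $H^1_\cF(K_v,T/\varpi)$ consists of the reductions of the classes $y\in H^1(K_v,T/\varpi^{4e})$ subject, if $v\mid p$, to $\varpi^ey=0$ in $H^1(K_v,T^-/\varpi^{4e})$. Indeed, such a class agrees modulo $\varpi^{3e}$ with some $\tilde y\in H^1(K_v,T)$. If $v\mid p$, the image of $\tilde y$ in $H^1(K_v,T^-)$ is a torsion element plus a multiple of $\varpi^{2e}$. Hence $\tilde y\in H^1_\cF(K_v,T)+\varpi^eH^1(K_v,T)$. The other inclusion is clear.
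\end{proof}

\section{Theta elements and level raising in Hida families}

\subsection{Shimura curves and Hecke modules}\label{modules}
Let $D$ and $M$ be coprime integers prime to $p$, with $D$ square-free. Call $(D,M)$ \emph{definite} or \emph{indefinite} according to the type of the quaternion algebra $B$ of discriminant $D$. Fix an Eichler order of level $M$, identified with $\mathrm M_2(\Z_p)$ at $p$. Let $\mathsf U_m\subset\widehat B^\times$ be generated by $\widehat\Q^\times$ and by the units of the completed order whose $p$-component $\smat abcd$ satisfies $c\equiv0$ and $a\equiv d\pmod{p^m}$.

In the definite case, let $X_m(D,M)=B^\times\backslash\widehat B^\times/\mathsf U_m$ and $H_m=\Z_p[X_m(D,M)]$. In the indefinite case, let $X_m(D,M)$ be the compact Shimura curve of level $\mathsf U_m$ over $\Q$, and let $H_m$ be the Tate module of its Jacobian. The following operators act covariantly on $H_m$:
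\begin{itemize}
\item the double coset of $\diag(\ell,1)$, written $T_\ell$ for $\ell\nmid pDM$ and $U_\ell$ for $\ell\mid pM$;
\item the involution $U_\ell$ given by a uniformiser of $B_\ell$, for $\ell\mid D$;
\item the operators $\langle u\rangle=\diag(u,1)$, for $u\in\Z_p^\times$.
\end{itemize}
Let $\mathbf H(D,M)$ be the inverse limit of the ordinary parts of the $H_m$. This is the tower of \cite{LV} with the critical twist built in: twisting a form in the family by $\theta^{-1}$, composed with the reduced norm, makes its central character trivial.

Let $R$ be a local $\I$-algebra of finite cardinality, and put $T_R=\T\otimes_\I R$. An \emph{admissible prime} for $R$ is a prime $\ell\nmid NpD_K$ with $\ell+1=a_\ell=0$ in $R$, together with a choice of sign $\epsilon_\ell$. Then
\[T_R=W_\ell^+\oplus W_\ell^-,\]
where $\Frob_\ell$ acts by $\epsilon_\ell\ell=-\epsilon_\ell$ on $W^+_\ell$ and by $\epsilon_\ell$ on $W_\ell^-$. We fix bases of these two lines.

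From now on $DM/N$ is a product of admissible primes dividing $D$. The Hecke algebra maps to $R$ by
\[T_\ell\mapsto a_\ell,\quad U_q\mapsto a_q\ \ (q\mid N),\quad U_\ell\mapsto\epsilon_\ell\ \ (\ell\mid DM/N),\quad U_p\mapsto\mathbf a_p,\quad\langle u\rangle\mapsto\theta(u).\]
The symbol $\otimes R$ denotes tensor product over the Hecke algebra. \emph{Localisation} means localisation at the kernel of the residual eigensystem. Define $R$-modules $J_R(D,M)$ by
\[\mathbf H(D,M)\otimes R=\begin{cases}J_R(D,M)&\text{in the definite case},\\T_R\otimes_RJ_R(D,M)&\text{in the indefinite case}.\end{cases}\]
The second decomposition exists because, by the Eichler--Shimura relation, $R[G_\Q]$ acts through its Cayley--Hamilton quotient $\mathrm{End}_R(T_R)$; see \cite{BLR,Car}. Put $\J=\mathbf H(N^-,N^+)\otimes\I$.

We use three standard facts. First, finite subgroups of $B^\times/\Q^\times$ have order prime to $p$. We may therefore ignore elliptic points, by adding auxiliary level of index prime to $p$ and taking invariants. Second, forms which factor through the reduced norm, and the cohomology of the curves in degrees $0$ and $2$, are Eisenstein and vanish after localisation. In particular, every point $P$ of a curve has a Kummer class $z(P)$ with coefficients in $T_R\otimes J_R(D,M)$. Third, by Hida's control theorem \cite{Hi}, the localisation of $\mathbf H(D,M)$ is finite and free over $\Z_p[[1+p\Z_p]]$, and its arithmetic specialisations are lattices in the classical ordinary spaces. In particular, $J_R(D,M)$ can be computed at any sufficiently large level $m$.

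\subsection{Gross points and Heegner points}\label{points}
Let $K'$ be an imaginary quadratic field, unramified at $p$, in which the primes dividing $D$ are inert and those dividing $M$ split. Embed $K'$ in $B$. Choose $\varsigma\in\widehat B^\times$ such that $\varsigma^{-1}\widehat\cO_{K'}\varsigma$ lies in the completed Eichler order and is diagonal at the primes dividing $M$, and such that $\varsigma_p^{-1}\sqrt{D_{K'}}\,\varsigma_p=\smat01{D_{K'}}0$.

Let $s=\diag(p,1)\in B_p^\times$. For $n\geq m$ and $t\in\widehat K'^\times$, the element $t\varsigma s^n$ defines a point $P_n(t)$ of $X_m(D,M)$. It is a Gross point in the definite case and a Heegner point in the indefinite case. It depends only on the class of $t$ in $\Pic(\cO_{p^n})$, where $\cO_{p^n}$ is the order of conductor $p^n$. We normalise the Artin map $t\mapsto\sigma_t$ so that $\sigma_tP_n(1)=P_n(t)$ for Heegner points. A matrix computation gives
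\begin{equation}\label{norm}
U_pP_n(t)=\sum_{t'\mapsto t}P_{n+1}(t'),
\end{equation}
where $t'$ runs over the lifts of $t$ to $\Pic(\cO_{p^{n+1}})$. For $K'=K$ and $(D,M)=(N^-,N^+)$, we obtain the big theta element
\begin{equation}\label{theta}
\Theta=\lim_n\ \mathbf a_p^{-n}\sum_{t\in\Pic(\cO_{p^n})}P_n(t)\,\Psi(\sigma_t)\in\J[[\Gamma_\infty]].
\end{equation}

\begin{lemma}\label{generate}
If $(D,M)$ is definite, the points $P_n(t)$ generate $J_R(D,M)$ over $R$.
\end{lemma}

\begin{proof}
Let $Y$ be the quotient of $B^\times\backslash\widehat B^\times/\widehat\Q^\times$ by the tame level, and let $Y'\subseteq Y$ be the inverse image of the set of these points. The set $Y'$ is open and compact, and $Y's\subseteq Y'$ by \eqref{norm}. Since $s$ preserves the finite invariant measure, $Y's=Y'$. So $Y'$ is stable under the group generated by $s$ and the level at $p$, which contains $\mathrm{SL}_2(\Q_p)$. By strong approximation, the translates of $Y'$ by the operators $\langle u\rangle$ cover $Y$.
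\end{proof}

\subsection{Reciprocity laws}
Let $\ell$ be admissible and let $J$ be an $R$-module. The group $G_{\Q_{\ell^2}}$ acts trivially on $T_R\otimes J$, so cohomology classes are homomorphisms. Call a class \emph{ordinary} if it takes values in $W_\ell^+\otimes J$. Suppose that the $W_\ell^-$-component of a class $z$ is unramified. Let $v_\ell(z)\in J$ be the value of this component on Frobenius, and let $\partial_\ell(z)\in J$ be the value of the $W_\ell^+$-component on a fixed generator of tame inertia.

For $q\,\Vert\,N$, let $\mathbf Y_q$ be the largest quotient of $\T$ on which $G_{\Q_q}$ acts by $\mu_q$.

In the next statement, Heegner points are taken for a field $K'$ in which $\ell$ is inert, and their classes are localised at a fixed prime above $\ell$. The identities hold up to a fixed translation of $t$.

\begin{proposition}\label{geometry}
Let $\ell\nmid D$ be admissible.
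\begin{enumerate}
\item If $(D,M)$ is definite, there is an isomorphism $J_R(D\ell,M)\to J_R(D,M)$. The classes $z(P_n(t))$ on $X_m(D\ell,M)$ are ordinary at $\ell$, and the isomorphism takes $\partial_\ell z(P_n(t))$ to the Gross point $P_n(t)$.
\item If $(D,M)$ is indefinite, there is a map $J_R(D\ell,M)\to J_R(D,M)$. Its image contains $v_\ell z(P)$ for every $P\in X_m(D,M)(\Q_{\ell^2})$ with supersingular reduction. It takes the Gross point $P_n(t)$ to $v_\ell z(P_n(t))$.
\item If $(D,M)$ is indefinite and $q\,\Vert\,M$, there is a surjection $\mathbf Y_q\otimes_\I J_R(D,M)\to J_R(Dq,M/q)$.
\end{enumerate}
The maps do not depend on $K'$.
\end{proposition}

\begin{proof}
The geometric facts below are those of \cite{Rib} and \cite[\S\S5, 8, 9]{BD05}; see \cite[\S\S1--2]{Ne12} for arbitrary level. We spell out the deduction, since it is usually made under multiplicity one and for $\ell\not\equiv-1\pmod p$.

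(1) By the \v Cerednik--Drinfeld theorem, $X_m(D\ell,M)$ is a union of Mumford curves over $\Q_{\ell^2}$. The vertex set of the dual graph is $X_m(D,M)\times\Z/2\Z$. The operator $U_\ell$ exchanges the two copies, and the adjacency operator is $T_\ell U_\ell$. The Heegner point $P_n(t)$ reduces to a smooth point of the component $(P_n(t),0)$. After localisation, the component group $\Phi$ of the Jacobian is the cokernel of $\ell+1-T_\ell U_\ell$ on the free module on the vertices. Hence $\Phi\otimes R=J_R(D,M)$.

Let $Y$ be the $p$-adic character group of the reduction of the Jacobian, and let $Y'$ be its linear dual. There is an exact sequence
\[0\longrightarrow Y'(1)\longrightarrow H_m\longrightarrow Y\longrightarrow0,\]
and $\Frob_\ell$ acts on the outer terms by $\ell U_\ell$ and $U_\ell$. Since $\ell\not\equiv1\pmod p$, a lift of Frobenius splits the localised sequence as a sequence of Hecke modules. Therefore $Y'\otimes R=W_\ell^+\otimes J_R(D\ell,M)$.

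Inertia acts through the monodromy map $Y\to Y'$, whose cokernel is $\Phi$. This map vanishes after tensoring with $R$, because $T_R$ is unramified at $\ell$. So $Y'\otimes R=\Phi\otimes R$, which gives the isomorphism. By uniformisation, the Kummer class of a point of the Jacobian comes from the Kummer class of a lift to the torus. It is thus ordinary, and its residue is the image of the point in $\Phi\otimes R$.

(2) The curve has good reduction at $\ell$. Its supersingular points are rational over $\mathbb F_{\ell^2}$. They are identified Hecke-equivariantly with $X_m(D\ell,M)$, in such a way that $\Frob_\ell$ acts as $U_\ell$ and Heegner points reduce to Gross points. The required map is the Kummer map over $\mathbb F_{\ell^2}$ followed by $v_\ell$.

(3) The curve is semistable at $q$, and its nodes are indexed by $X_m(Dq,M/q)$. The module $H_m$ surjects onto the first homology of the dual graph. The vertices are Eisenstein, so after localisation this homology is the free module on the nodes. The action of $G_{\Q_q}$ on it is unramified, with $\Frob_q=U_q$. Now tensor with $R$.
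\end{proof}

\subsection{A substitute for Ihara's lemma}
Fix a definite pair $(D,M)$. Call a sequence $\ell_1,\dots,\ell_r$ of distinct admissible primes \emph{good} if all the maps
\[J_R(D\ell_1\cdots\ell_i,M)\longrightarrow J_R(D\ell_1\cdots\ell_{i-1},M)\]
of Proposition \ref{geometry} are surjective. We denote a sequence and its product by the same letter. An \emph{odd involution} is an involution of determinant $-1$.

\begin{proposition}\label{ihara}
Let $\sigma\in G_\Q$ act on $T_R$ as an odd involution, let $\epsilon$ be a sign, and let $L_0/\Q$ be a finite Galois extension. Every good sequence can be extended by an admissible prime $\ell$ with $\epsilon_\ell=\epsilon$ and $\Frob_\ell=\sigma$ on $L_0$.
\end{proposition}

\begin{proof}
We may assume that $G_{L_0}$ acts trivially on $T_R$. If the sequence $Q$ has even length, apply Chebotarev's theorem and Proposition \ref{geometry}(1).

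Suppose that $Q$ has odd length. Choose $K'\not\subseteq L_0$ as in \S\ref{points} for $(DQ,M)$. Modify $\sigma$ by an element of $G_{L_0}$ so that it is non-trivial on $K'$. Let $H$ be the union of the ring class fields $K'[p^n]$, and put $L=HL_0$. Let $\mathbb F$ be the residue field of $R$, put $\bar T=T_R\otimes_R\mathbb F$, and let $\pr$ be the projection of $\bar T$ onto the $\epsilon$-eigenline of $\sigma$.

Fix a non-zero $R$-linear map $\phi:J_R(DQ,M)\to\mathbb F$. Let $Z\subseteq H^1(H,\bar T)$ be the $\mathbb F[\Gal(H/\Q)]$-module generated by the classes $\phi z(P_n(t))$. We claim that $(1+\epsilon\sigma)Z$ is infinite-dimensional.

By Lemma \ref{generate} and Proposition \ref{geometry}(1), some $\phi z(P_n(t))$ is ramified above the last prime of $Q$, so it is non-zero. Let $\gamma$ be a topological generator of $\Gal(H/K'[p^n])\simeq\Z_p$. By \eqref{norm}, this class lies in $(\gamma^2-1)^{p^i-1}Z$ for every $i$. So the locally nilpotent operator $\gamma^2-1$ on $Z$ is not nilpotent, and it must have infinite rank. If $1+\epsilon\sigma$ had finite rank, then $\gamma^2=\gamma\sigma\gamma^{-1}\sigma$ would be the identity modulo operators of finite rank. This proves the claim.

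Next, the map $y\mapsto\pr\circ\,y|_{G_L}$ on $H^1(H,\bar T)$ has finite kernel. Since $L/H$ is finite, it suffices to show that the line $\ker(\pr)$ is not $G_H$-stable. The field $H\cap\Q(\bar\rho)$ is unramified outside $p$. Its Galois group is a quotient of the generalised dihedral group $\Gal(H/\Q)$ in which a reflection dies, namely an inertia element at a prime dividing $D_{K'}$. So this group has exponent at most $2$, and $H\cap\Q(\bar\rho)$ lies in the quadratic subfield $\Q(\sqrt{p^*})$ of $\Q(\boldsymbol\mu_p)$. No line is stable under both $\sigma$ and $G_{\Q(\sqrt{p^*})}$: for $p\equiv3\pmod4$ these generate $G_\Q$, and for $p\equiv1\pmod4$ we have Lemma \ref{image}(2).

For $\tau\in G_L$ and $y\in Z$, the cocycle relation gives
\begin{equation}\label{cocycle}
\pr y\bigl((\tau\sigma)^2\bigr)=\pr\bigl((1+\epsilon\sigma)y\bigr)(\tau)+\pr y(\sigma^2).
\end{equation}
By the above, the set of $\tau$ for which this vanishes for all $y\in Z$ is empty or a coset of a closed subgroup of infinite index. It has measure zero. There are only finitely many $\phi$, so some $\tau$ lies in none of these sets.

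Choose $\ell$ with $\Frob_\ell=\tau\sigma$ on a sufficiently large finite extension. Then $\ell$ is inert in $K'$, so our Heegner points and their conjugates have supersingular reduction. By Proposition \ref{geometry}(2), no $\phi$ kills the image of $J_R(DQ\ell,M)$. We conclude by Nakayama's lemma.
\end{proof}

\subsection{$p$-adic $L$-functions}\label{Lfunction}

\begin{theorem}\label{structure}
There is a surjection $\bigotimes_{q\mid N^-}\mathbf Y_q\to\J$ of $\I$-modules with torsion kernel.
\end{theorem}

\begin{proof}
Let $R$ be a finite quotient of $\I$. We show by induction that $J_R(D,N/D)$ is a quotient of $\bigotimes_{q\mid D}\mathbf Y_q$ for each definite $D\mid N^-$.

The module $J_R(1,N)$ is cyclic. Indeed, $\bar\rho$ is irreducible and $p$-distinguished, so the localised ordinary homology of modular curves is free of rank two over the full Hecke algebra; see \cite[Theorem 2.1]{Wi} and \cite{EPW}. Proposition \ref{geometry}(3) now settles the case where $D$ is prime.

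To pass from $D$ to $Dqq'$, write $N=Dqq'M$ and choose a good sequence $\ell_1,\ell_2$ for $(Dqq',M)$. Proposition \ref{geometry} gives
\begin{gather*}
\mathbf Y_q\otimes J_R(D,qq'M)\simeq\mathbf Y_q\otimes J_R(D\ell_1,qq'M)\twoheadrightarrow J_R(Dq\ell_1,q'M)\simeq J_R(Dq\ell_1\ell_2,q'M),\\
\mathbf Y_{q'}\otimes J_R(Dq\ell_1\ell_2,q'M)\twoheadrightarrow J_R(Dqq'\ell_1\ell_2,M)\twoheadrightarrow J_R(Dqq',M).
\end{gather*}
This completes the induction.

For each $R$ the set of surjections is finite and non-empty, so we obtain a surjection over $\I$ in the limit. Its source has rank one. Its target has positive rank, by the Jacquet--Langlands correspondence at the primes of weight two. So the kernel is torsion.
\end{proof}

The module $\mathbf Y_q$ is cyclic unless $\bar\rho(G_{\Q_q})$ consists of scalars. So $\J\simeq\I$ if this happens for no $q\mid N^-$.

For $q\mid N^-$, let $\tau_q$ generate tame inertia at $q$. The pairing $(u,u')\mapsto u\wedge(\tau_q-1)u'$ on $\T$ is symmetric and factors through $\mathbf Y_q$. Its values generate $\fr t_q$. By Theorem \ref{structure}, the tensor product of these pairings descends to a pairing $\langle\ ,\ \rangle$ on $\J$ whose values generate $\fr t$. Two pairings with this property differ by a scalar $u\in\mathrm{Frac}(\I)$ with $u\fr t=\fr t$. Since $\I$ is normal, $u$ is a unit.

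\begin{definition}
Extending the pairing $\Lambda$-bilinearly, put $\mathcal L_p(\F/K)=\langle\Theta,\Theta^*\rangle$.
\end{definition}

Let $x$ be a point with $x(\fr t)\neq0$. Then $\mathbf Y_q\otimes_x\cO$ has rank one, and its torsion is killed by $q-1$. Hence
\begin{equation}\label{almost}
\J\otimes_x\cO\simeq\cO\oplus\Bigl(\text{a module killed by }\prod_{q\mid N^-}(q-1)\Bigr).
\end{equation}
Let $\phi_x$ be the projection to $\cO$, and let $\lambda(x)\in\cO$ be the image of $\Theta$ under $\phi_x$ and $x$. Then
\begin{equation}\label{value}
\ord x\bigl(\langle\Theta,\Theta\rangle\bigr)=2\ord\lambda(x)+\ord x(\fr t).
\end{equation}

\begin{proposition}\label{nonzero}
We have $\langle\Theta,\Theta\rangle\neq0$.
\end{proposition}

\begin{proof}
Let $\kappa$ be an arithmetic prime of weight two and non-trivial nebentypus. Let $\pi$ be the corresponding automorphic representation with trivial central character. By Cornut--Vatsal \cite[\S1]{CV}, whose theorem allows any level at $p$, we have $L(\pi,\chi,1/2)\neq0$ for some character $\chi$ of $\Gamma_\infty$ of finite order. Let $x=(\kappa,\chi)$. By Waldspurger's formula \cite{Wa}, $\lambda(x)\neq0$ provided that the local toric integrals of our vectors are non-zero. Away from $p$ they are the standard test vectors; see \cite{CST}.

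The representation $\pi_p$ is a unitary principal series. Realise it by induction from the lower Borel subgroup, as a space of functions of $\smat1b01$. The ordinary vector $w$ is then the characteristic function of $\Z_p$. So $s^nw$ is supported on $p^n\Z_p$, which is the orbit of $0$ under the group $\mathcal T_n=(\cO_{p^n}\otimes\Z_p)^\times/\Z_p^\times$. The torus $K_p^\times/\Q_p^\times$ acts freely on the orbit of $0$. Hence $s^nw$ is orthogonal to its translates by elements of the torus outside $\mathcal T_n$. For large $n$, the local integral is therefore $\mathrm{vol}(\mathcal T_n)\Vert w\Vert^2\neq0$.
\end{proof}

\subsection{The Euler system argument}\label{ES}
Let $x$ be a regular point, let $n$ be a large integer, and put $R=\cO/\varpi^{3n}$. Let $Q$ be a good sequence for $(N^-,N^+)$ consisting of primes inert in $K$. These primes split completely in $K_\infty/K$. Composing the maps of Proposition \ref{geometry} with $\phi_x$ gives a surjection
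\[\phi_Q:J_R(N^-Q,N^+)\longrightarrow R.\]
If $Q$ has even length, apply $\phi_Q$ and $x$ to the analogue of \eqref{theta} to get $\lambda_Q\in R$. Thus $\lambda_1$ is the reduction of $\lambda(x)$. If $Q$ has odd length, the classes $\mathbf a_p^{-i}z(P_i(1))$ are norm-compatible by \eqref{norm}. Through Shapiro's lemma, $\phi_Q$ and $x$, they give a class $z_Q\in H^1(K,T_x/\varpi^{3n})$. Proposition \ref{geometry} shows that, up to units,
\begin{equation}\label{laws}
\partial_\ell z_{Q\ell}=\lambda_Q,\qquad v_{\ell'}z_{Q\ell}=\lambda_{Q\ell\ell'}\qquad(Q\text{ of even length}).
\end{equation}

For $i\leq2n$, let $S_Q^{(i)}\subseteq H^1(K,T_x/\varpi^i)$ be the Selmer group with the ordinary condition at the primes of $Q$ and the condition $\cF$ elsewhere. These conditions are self-dual and cartesian. So $S_Q^{(i)}=S_Q^{(2n)}[\varpi^i]$ and $S_1^{(i)}=\Sel(x)[\varpi^i]$; see \cite[\S\S3.5, 3.7]{MR}.

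\begin{lemma}
If $n$ is large and $Q$ has odd length, then $z_Q\bmod\varpi^{2n}$ lies in $S_Q^{(2n)}$.
\end{lemma}

\begin{proof}
The class is unramified outside $NQp$, and it is ordinary at $Q$ by Proposition \ref{geometry}(1).

Let $v\mid p$. The completions of $K_\infty$ above $v$ are deeply ramified. By \cite[Proposition 4.3]{CG} and Tate duality, norm-compatible Kummer classes vanish in the cohomology of $H_m/H_m^+$. Here $H_m$ is localised, and $H_m^+$ is its saturated submodule on which an open subgroup of inertia acts by $\varepsilon$. The map $H_m^+\to T_R^-\otimes J_R(N^-Q,N^+)$ is zero, because the residual inertial characters differ. So $z_Q$ comes locally from $H^1(K_v,T_x^+/\varpi^{3n})$.

It remains to take $n$ such that $\varpi^n$ kills $H^2(K_v,T_x^+)$ for $v\mid p$ and $H^2(K_v,T_x)$ for $v\mid N$. Modulo $\varpi^{2n}$, the local classes then lift to $T_x^+$ and $T_x$ respectively.
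\end{proof}

\begin{proposition}\label{descent}
Let $x$ be regular with $\lambda(x)\neq0$, and put $r=\dim\Sel(x)[\varpi]$. Then $\Sel(x)$ is finite and $r$ is even. For every large $n$ there is a good sequence $Q$ of $r$ inert primes such that $S_Q^{(1)}=0$ and
\[2\ord\lambda(x)-\len\Sel(x)=2\ord\lambda_Q.\]
\end{proposition}

\begin{proof}
We make two observations. First, let $\xi\in H^1(K,T_x/\varpi)$ be non-zero. Then any good sequence can be extended by an inert prime $\ell$ with $v_\ell(\xi)\neq0$. Indeed, let $c$ be complex conjugation and choose $\epsilon$ with $\xi'=(1+\epsilon c)\xi\neq0$. By Lemma \ref{image}(1), the restriction of $\xi'$ to $K(T_R)$ is non-zero. By irreducibility, $\xi'(\tau)$ has non-zero component in the $\epsilon$-eigenline of $c$ for some $\tau\in G_{K(T_R)}$. In view of \eqref{cocycle}, we may apply Proposition \ref{ihara} to $\tau c$.

Second, write $S_Q=S_Q^{(n)}$. Let $S_Q^\ell$ be the larger group in which the condition at $\ell$ is the sum of the ordinary and unramified ones. The kernels of $\partial_\ell$ and $v_\ell$ on $S_Q^\ell$ are $S_Q$ and $S_{Q\ell}$. Poitou--Tate duality gives
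\begin{equation}\label{duality}
\len\partial_\ell(S_Q^\ell)+\len v_\ell(S_Q)=n.
\end{equation}
The same identity modulo $\varpi$ shows that $\dim S_{Q\ell}^{(1)}=\dim S_Q^{(1)}-1$ whenever $v_\ell(S_Q^{(1)})\neq0$.

Put $a=\ord\lambda(x)$ and take $n>(r+1)a$. Suppose that $Q$ has even length, $\ord\lambda_Q\leq a$ and $0<\dim S_Q^{(1)}\leq r$. Let $\varpi^d$ be the exponent of $S_Q$. Choose $\ell$ such that $v_\ell$ is non-zero on $\varpi^{d-1}S_Q$. By \eqref{duality}, $\partial_\ell(S_Q^\ell)=\varpi^d\cO/\varpi^n$. By \eqref{laws}, $d\leq\ord\lambda_Q$, and so $\len S_Q\leq ra$. For $Q=1$ this shows that $\Sel(x)$ is finite and equal to $S_1$.

The class $z_{Q\ell}\bmod\varpi^{2n}$ has order at least $\varpi^{2n-a}$. So $S_{Q\ell}$ contains an element $\xi$ of order $\varpi^n$. Choose $\ell'$ such that $v_{\ell'}(\xi)$ is a unit. Then
\[S_Q^\ell=\cO\xi\oplus Z,\qquad Z=\ker v_{\ell'},\qquad\len Z=\len S_Q-d\leq ra.\]
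In particular, $\partial_\ell(Z)$ is divisible by $\varpi^{a+1}$, and therefore $\ord\partial_\ell(\xi)=d$. Decomposing $z_{Q\ell}$ in this direct sum and using \eqref{laws}, we find
\[\ord\lambda_{Q\ell\ell'}=\ord\lambda_Q-d.\]
We also have $S_Q^\ell=\cO\xi+S_Q$ and $v_\ell(\xi)=0$, so $v_\ell(Z)=v_\ell(S_Q)$ has length $d$. By \eqref{duality} at $\ell'$, we have $S_{Q\ell}^{\ell'}=S_{Q\ell}$. Hence $S_{Q\ell\ell'}=\ker(v_\ell|_Z)$, and
\[\len S_{Q\ell\ell'}=\len S_Q-2d.\]
Thus $2\ord\lambda_Q-\len S_Q$ is unchanged when $Q$ is replaced by $Q\ell\ell'$. Each new prime lowers the residual dimension by one, so the process ends after $r$ primes.
\end{proof}

\section{Classical specialisations}

Call a point $x$ \emph{classical} if it is trivial on $\Gamma_\infty$ and $x(\theta(u))=u^j$ for an integer $j\geq1$. Such points exist for every $j\geq 1$ with $\omega^j=\bar\theta$, and they are regular. A classical point corresponds to an ordinary newform of weight $k=2j+2$ and level $\Gamma_0(N)$. We fix an isomorphism $\bar\Q_p\simeq\mathbb C$.

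\subsection{The cyclotomic main conjecture}\label{cyc}
Let $\mathcal V$ be the module of homogeneous polynomials of degree $2j$ in $X,Y$ over $\cO$, with the action $\gamma P=\det(\gamma)^{-j}P((X,Y)\gamma)$. Let $\mathcal V'$ be its linear dual.

Let $h\in S_k(\Gamma_0(N_h))$ be an ordinary, residually irreducible newform with $p\nmid N_h$ and unit root $\alpha$. The form $P\mapsto h(z)P(z,1)\,dz$ defines a cohomology class with coefficients in $\mathcal V'\otimes\mathbb C$. Write it as $\Omega_h^+\gamma^++\Omega_h^-\gamma^-$, where $\gamma^\pm$ generate the integral $h$-eigenspaces on which complex conjugation acts by $\pm1$. The $\Omega^\pm_h$ are the canonical periods. As $h$ is ordinary, the lattice $\mathcal V$ gives the same periods up to units.

Let $L_p(h)$ be the branch of the cyclotomic $p$-adic $L$-function through the central point. We centre it so that its value at the trivial character is
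\[\bigl(1-p^j/\alpha\bigr)^2\,\frac{j!\,L(h,k/2)}{(-2\pi i)^{j+1}\,\Omega_h^\pm},\]
where the sign depends only on the parity of $j$. Let $T_h$ be the self-dual lattice of $h$. Let $X(h)$ be the dual of the Greenberg Selmer group of $T_h\otimes\Q_p/\Z_p$ over the cyclotomic $\Z_p$-extension of $\Q$.

\begin{definition}
We say that (Cyc) holds if $X(h)$ is torsion and $\Char X(h)\subseteq(L_p(h))$ for every $h$ as above such that $j\geq1$, $\omega^j=\bar\theta$, $N\mid N_h$, $(N,N_h/N)=1$, and $T_h$ reduces to $\bar\rho$ or to $\bar\rho\otimes\epsilon_K$.
\end{definition}

Skinner and Urban prove the integral main conjecture for ordinary, residually irreducible newforms of trivial character and weight $k\equiv2\pmod{p-1}$ whose residual representation is ramified at a prime exactly dividing the level. See \cite[Theorem 3.29]{SU}, in the form of \cite[Theorem 2.5.2]{Sk}. If $\bar\theta=1$, their branch is the central one. So (Cyc) holds in case (a) of Theorem \ref{B}.

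Xu \cite[Theorem A]{Xu1} proves the main conjecture for ordinary newforms of trivial character, any even weight and level prime to $p$, under a big image hypothesis. The central branch is the twist by $\eta=\omega^{1-k/2}$ in the conventions of \cite[\S2.2]{Xu1}. In \cite[Theorem C]{Xu2}, the big image hypothesis is replaced by absolute irreducibility over $\Q(\boldsymbol\mu_p)$. This is the input for case (b).

\subsection{Periods and special values}
Let $x$ be a classical point with newform $f$. Give $\mathcal V[1/p]$ the invariant pairing with $(X^{2j},Y^{2j})=1$, and give $\mathcal V'$ the dual pairing.

Let $D$ be a product of distinct primes exactly dividing $N$. Let $H^D$ be the cohomology with coefficients in $\mathcal V'$ of $X_0(D,N/D)$, which has no level at $p$. We take degree $0$ in the definite case and degree $1$ in the indefinite case, and we localise using the operators $T_\ell$ with $\ell\nmid Np$. The module $H^D$ is torsion-free. Its $f$-eigenspace $H^D[f]$ has a basis $\phi$ in the definite case, and a basis $\gamma_1,\gamma_2$ in the indefinite case. Let $d(D)$ be the valuation of $(\phi,\phi)$ or of $(\gamma_1,\gamma_2)$ for the Poincar\'e pairing. For $q\,\Vert\,N$, let $t_q$ be the largest integer such that $T_x/\varpi^{t_q}$ is unramified at $q$.

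\begin{lemma}\label{RT}
Suppose that some prime $\ell_0\,\Vert\,N$ is not congruent to $1$ modulo $p$. Then $e(D)=d(D)+\sum_{q\mid D}t_q$ is independent of $D$.
\end{lemma}

\begin{proof}
Let $D$ be indefinite and $q\,\Vert\,N$. Put $D'=Dq$ if $q\nmid D$, and $D'=D/q$ otherwise. The curve is semistable at $q$, with nodes indexed by $X_0(D',N/D')$. The theory of vanishing cycles gives adjoint maps $\beta:H^D\to H^{D'}$ and $\beta':H^{D'}\to H^D$ such that $\beta'\beta$ is the monodromy operator; see \cite{Raj}.

Choose the basis so that $\beta'\beta\gamma_2=\varpi^{t_q}\gamma_1$. Write $\beta\gamma_2=\varpi^i\phi$ with $\phi$ a basis of $H^{D'}[f]$. Adjointness gives
\[t_q+d(D)=2i+d(D').\]

Suppose that $q\nmid D$. The kernel of $\beta'$ modulo $\varpi$ comes from $H^0$ of the components, which is Eisenstein. So $\beta'\phi$ is primitive and $i=t_q$. Hence $e(D)=e(Dq)$.

Suppose that $q=\ell_0$ divides $D$. The components are projective lines, so $\ker\beta=\mathrm{im}\,\beta'$ and $\mathrm{coker}\,\beta$ is torsion-free. On each eigenspace of $U_q$, Frobenius acts on $\ker\beta$ and on $H^D/\ker\beta$ by scalars whose ratio is $q^{\pm1}\not\equiv1$. So $\beta$ has a Hecke-equivariant section on its image, and $i=0$. Hence $e(D)=e(D/\ell_0)$.

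Thus $e(D)=e(D\ell_0)$ for every $D$ prime to $\ell_0$. If $D$ is prime to $q\ell_0$, then one of $D$ and $D\ell_0$ is indefinite, so also $e(D)=e(Dq)$.
\end{proof}

\begin{proposition}\label{BSD}
Let $x$ be classical with $\Sel(x)$ finite. Assume \textup{(Cyc)} and the hypothesis of Lemma \ref{RT}. Then
\[2\ord\lambda(x)\leq\len\Sel(x)+\delta(x).\]
\end{proposition}

\begin{proof}
\emph{Step 1: the theta value.} The computation is that of \cite{CL,CH18}; we need to know that no factor of $\varpi$ is lost. A basis $\phi$ of $H^{N^-}[f]$ is a function $\phi(b)[P]$ of $b\in B^\times\backslash\widehat B^\times/\widehat\Q^\times$ and $P\in\mathcal V$. It satisfies $\phi(bu)[P]=\phi(b)[u_pP]$ for $u$ in the level. Put
\[\varphi(b)=\phi(b)[X^{2j}]-\alpha^{-1}p^{2j}\phi(bs^{-1})[X^{2j}].\]
Modulo $p^m$ this is a function on $X_m(N^-,N^+)$, with $U_p\varphi=\alpha\varphi$ and $\langle u\rangle\varphi=u^j\varphi$. So $\varphi$ defines a map $\J\otimes_x\cO\to\cO$.

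Modulo $p$, the values of $T_p\phi=a_p(f)\phi$ involve only the values of $\phi$ on powers of linear forms, that is, on translates of $X^{2j}$. Since $a_p(f)$ is a unit, $\varphi$ is non-zero modulo $\varpi$. We may therefore take $\phi_x=\varphi$.

Put $w_n=(X^2-p^{2n}D_KY^2)^j$ and $\Sigma_n=\sum_{t\in\Pic(\cO_{p^n})}\phi(t\varsigma s^n)[w_n]$. The vector $w_0$ is fixed by the torus. Write $\epsilon=\epsilon_K(p)$ and $u_K=\#\cO_K^\times/2$. The Hecke relations give
\begin{gather*}
u_K\Sigma_1=\bigl(a_p(f)-(1+\epsilon)p^j\bigr)\Sigma_0,\qquad\Sigma_2=a_p(f)\Sigma_1-u_K^{-1}p^{2j}(p-\epsilon)\Sigma_0,\\
\Sigma_{n+1}=a_p(f)\Sigma_n-p^{2j+1}\Sigma_{n-1}\quad(n\geq2).
\end{gather*}
Since $w_n$ tends to $X^{2j}$, we get
\[\lambda(x)=\lim_n\alpha^{-n}\bigl(\Sigma_n-\alpha^{-1}p^{2j+1}\Sigma_{n-1}\bigr)=u_K^{-1}(1-p^j/\alpha)(1-\epsilon p^j/\alpha)\Sigma_0.\]
So $\ord\lambda(x)=\ord\Sigma_0$.

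\emph{Step 2: the special value.} Gross's formula in weight $k$ (\cite[\S3]{CH18}, \cite{CST}) states that, up to sign and a power of $2$,
\[\frac{\Sigma_0^2}{(\phi,\phi)\,(w_0,w_0)}=u_K^2\sqrt{|D_K|}\;\frac{(k-2)!\,L(f/K,k/2)}{\pi^k\,\Vert f\Vert^2}.\]
Here $\Vert f\Vert^2$ is the integral of $|f|^2y^{k-2}$ over a fundamental domain for $\Gamma_0(N)$. Up to units, $(w_0,w_0)=j!^2/(k-2)!$ and $\Vert f\Vert^2=\Omega_f^+\Omega_f^-\varpi^{d(1)}$. Lemma \ref{RT} now yields
\begin{equation}\label{gross}
2\ord\lambda(x)+\ord x(\fr t)=\ord\frac{j!^2\,L(f/K,k/2)}{\pi^k\,\Omega_f^+\Omega_f^-}.
\end{equation}

Put $f'=f\otimes\epsilon_K$. The twisting operator $\sum_a\epsilon_K(a)\smat1{a/D_K}01$ preserves integral cohomology and exchanges the signs. Its square is $D_K$ times the operator which removes the Euler factors at $D_K$. The latter preserves primitive classes, by Ihara's lemma for modular curves; see \cite[Chapter 2]{Wi} and \cite{EPW}. So $\Omega_{f'}^\pm$ and $\Omega_f^\mp$ agree up to units. The right side of \eqref{gross} is thus the valuation of $L_p(f)L_p(f')$ at the trivial character.

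\emph{Step 3: cyclotomic descent.} The proof of Proposition \ref{char} applies to $h\in\{f,f'\}$ over the cyclotomic $\Z_p$-extension of $\Q$, with $ND_K$ in place of $N$. Here the group $H^2$ of the ordinary submodule at $p$ is finite, and the strict and non-strict Greenberg conditions agree, because $\alpha\neq\pm1$. So $\Char X(h)$ is generated by the determinant of the Selmer complex divided by the Euler factors.

At the trivial character, the sum of the two complexes is the corresponding complex of $T_x$ over $K$, by Shapiro's lemma. At a place dividing $D_K$, the length of $H^2$ equals the valuation of the Euler factor. By Theorem \ref{control}, a generator of $\Char X(f)\cdot\Char X(f')$ therefore has valuation $\len\Sel(x)+\ord x(\fr t)+\delta(x)$ at the trivial character. By (Cyc), this is at least the right side of \eqref{gross}.
\end{proof}

\subsection{Lifting congruences}

\begin{lemma}\label{hensel}
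Let $\fr h$ be a finite flat local $\cO$-algebra and $a:\fr h\to\cO/\varpi^n$ an $\cO$-algebra map. Suppose that $\Omega_{\fr h/\cO}\otimes_a\cO/\varpi^n$ has length $e<n/2$. Then $a\bmod\varpi^{n-e}$ lifts to an $\cO$-algebra map $\fr h\to\cO$.
\end{lemma}

\begin{proof}
Write $\fr h=\cO[[X_1,\dots,X_r]]/I$ with $a(X_i)=0$. There are $F_1,\dots,F_r\in I$ whose Jacobian determinant at $0$ has valuation $e$. Since $F_i(0)\in\varpi^n\cO$, Hensel's lemma gives a common zero $y\equiv0\pmod{\varpi^{n-e}}$.

Write $F_i=\sum_jG_{ij}(X_j-y_j)$ and $\Delta=\det(G_{ij})$. Then $\ord\Delta(0)=\ord\Delta(y)=e$, so $\Delta\neq0$ in $\fr h$. Moreover, $\Delta$ kills each $X_j-y_j$ in $\fr h$. For $G\in I$ we thus have $G(y)\Delta=0$ in $\fr h$, and $G(y)=0$ by flatness.
\end{proof}

\begin{proposition}\label{lift}
Let $x_0$ be a classical point of weight $k$, and let $r,\nu\geq0$. For all large $n$, the following holds for every good sequence $Q$ of length $r$ for $(N^-,N^+)$ and $R=\cO/\varpi^n$. There are a non-empty sequence $Q'$ of admissible primes, split in $K$ and of sign $-1$, and an ordinary newform $g\in S_k(\Gamma_0(NQQ'))$ with coefficients in $\cO$, such that $T_g/\varpi^\nu\simeq T_{x_0}/\varpi^\nu$. The normalised eigenvalues of $g$ are $a_q$ at $q\mid N$ and $\epsilon_\ell$ at $\ell\mid QQ'$.
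\end{proposition}

\begin{proof}
Let $T=T_{x_0}$, viewed as a $G_\Q$-module, and let $\fr g=\mathrm{ad}^0T$. Since $T$ is Steinberg at the primes dividing $N^-$, the newform has no complex multiplication. So $\fr g[1/p]$ is absolutely irreducible under every open subgroup of $G_\Q$.

\emph{Step 1: adjoint Selmer groups.} At $q\mid N$ we impose no condition on $H^1(\Q_q,\fr g[1/p])$. This space has the same dimension as $H^0$, since $H^2$ vanishes by purity. At $p$, let $\fr n\subset\fr b\subset\fr g$ be the filtration defined by $T^+$. We take the classes in $H^1(\Q_p,\fr b[1/p])$ which are unramified modulo $\fr n$. The character on $\fr n$ is $\eta^{-2}\varepsilon^{k-1}\neq1,\varepsilon$, so this space has dimension $1+\dim H^0(\Q_p,\fr g[1/p])$. Propagate these conditions to $\fr g/\varpi^i$.

Let $P$ be a sequence of admissible primes and let $i\leq n$. At $\ell\mid P$ we take the condition $H^1(\Q_\ell,\fr n_\ell)$, where $\fr n_\ell=\Hom(W_\ell^-,W_\ell^+)/\varpi^i$. It is free of rank one, as is the local $H^0$. At all other primes we take the unramified condition.

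Let $\mathcal A_P^{(i)}$ be the resulting Selmer group, and let $\mathcal B_P^{(i)}\subseteq H^1(\Q,\fr g(1)/\varpi^i)$ be the dual Selmer group. Neither $\fr g/\varpi$ nor $\fr g(1)/\varpi$ has global invariants, by irreducibility and Lemma \ref{image}(1). So these groups are the $\varpi^i$-torsion of $\mathcal A_P^{(n)}$ and $\mathcal B_P^{(n)}$. By the Greenberg--Wiles formula they have the same length for every $i$, so they are isomorphic.

Let $L=K(T)$. By Lazard's comparison with Lie algebra cohomology, $H^1(L/\Q,\fr g[1/p])=0$. Hence $H^1(L/\Q,\fr g\otimes\Q_p/\Z_p)$ is finite. Together with the irreducibility of $\fr g[1/p]$, this gives an integer $e$, depending only on $T$, with the following property. If $\xi\in H^1(\Q,\fr g/\varpi^e)$ has order $\varpi^e$, then the $\cO$-span of $\xi(G_L)$ contains $\varpi^{e-1}\fr g/\varpi^e\fr g$.

\emph{Step 2: choice of $Q'$.} Let $P$ be good, and suppose that $\mathcal A_P^{(e)}$ contains an element $\xi$ of order $\varpi^e$. Choose $\xi'\in\mathcal B_P^{(e)}$ of the same order, with reduction $\bar\xi'$. By Lemma \ref{image}(1), the span $W$ of $\bar\xi'(G_L)$ is a non-zero Galois-stable subspace of $\fr g/\varpi$.

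Let $\sigma\in G_K$ act on $T$ as an odd involution. Let $\fr c_\sigma\subset\fr g$ be its centraliser, and let $\fr b_\sigma$ be the stabiliser of its $(+1)$-eigenline. We can choose $\sigma$ so that $W\not\subseteq\fr b_\sigma/\varpi$. Indeed, first let $\sigma$ act as complex conjugation does. If $W\subseteq\fr b_\sigma/\varpi$, then irreducibility forces $W=\fr c_\sigma/\varpi$, so $\bar\rho$ is induced from a real quadratic field. This field is not contained in $\Q(\boldsymbol\mu_p)$, by Lemma \ref{image}(2). An element which is non-trivial on it and has $\omega=-1$ is residually an odd involution, and a limit of its $p$-power powers acts on $T$ as an odd involution. This new $\sigma$ acts by $-1$ on the non-nilpotent line $W$, so it has the required property.

Now choose $\tau\in G_L$ such that $\xi(\tau\sigma)$ has non-zero $\fr c_\sigma$-component and $\bar\xi'(\tau\sigma)\notin\fr b_\sigma/\varpi$. This is possible because each condition fails on at most one coset of a subgroup of index at least $p$. By Proposition \ref{ihara}, extend $P$ by a prime $\ell$ of sign $-1$ with Frobenius $\tau\sigma$ on a large finite extension. It splits in $K$.

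The localisation of $\xi'$ generates the dual of $H^1(\Q_\ell,\fr n_\ell)$. By global reciprocity, every class in $\mathcal A^{(e)}_{P\ell}$ is therefore trivial at $\ell$. Since $\xi$ is not, $\mathcal A_{P\ell}^{(e)}\subsetneq\mathcal A_P^{(e)}$.

Start from $Q$ followed by one split prime of sign $-1$, and repeat this step. We reach a good sequence $P=QQ'$ such that $\mathcal A_P^{(e)}$ is killed by $\varpi^{e-1}$. Then $\mathcal A_P^{(n)}=\mathcal A_P^{(e)}$, and its length is bounded in terms of $T$ and $r$ only.

\emph{Step 3: the form $g$.} Specialise $\mathbf H(N^-P,N^+)$ to $\cO$ by $\langle u\rangle\mapsto u^j$, and localise. Let $\fr h$ be the $\cO$-algebra generated by the operators $T_\ell$ on this module. It is finite, flat and reduced. Since $P$ is good, the eigensystem of $x_0$ defines a map $\fr h\to\cO/\varpi^n$.

By \cite{Car}, there is a representation $G_\Q\to\mathrm{GL}_2(\fr h)$ of determinant $\varepsilon$ whose traces generate $\fr h$. At $\ell\mid P$ it is an extension of $\mu_\ell$ by $\mu_\ell\varepsilon$, where $\mu_\ell$ is unramified with $\mu_\ell(\Frob_\ell)=\epsilon_\ell$. At $p$ it is triangular, with inertial characters $\varepsilon^{j+1}$ and $\varepsilon^{-j}$. Indeed, both statements hold at each point of characteristic zero, and in each case the two characters are residually distinct.

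So $\mathrm{Der}_\cO(\fr h,\cO/\varpi^n)$ embeds in $H^1(\Q,\fr g/\varpi^n)$. Its elements satisfy our local conditions outside $Np$. A subgroup whose index is bounded independently of $n$ and $P$ satisfies them at $Np$ too. Hence the module of derivations has bounded length, and Lemma \ref{hensel} applies for large $n$.

We obtain a newform $g$, of level dividing $NP$ and divisible by $N^-P$, such that $T_g$ and $T$ are congruent modulo an arbitrarily high power of $\varpi$. Its level is prime to $p$ because $k>2$. At $q\mid N$ the Swan conductors agree, and for a close enough congruence $\mathrm{rank}\,T_g^{I_q}\leq\mathrm{rank}\,T^{I_q}$. So the level is exactly $NP$. For $q\,\Vert\,N$, the sign $a_q$ is determined by the trace $a_q(q+1)$ of Frobenius.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{nonzero} and \eqref{value}, there is a non-zero $h\in\Lambda$ such that every point $x$ with $x(h)\neq0$ is regular and has $\lambda(x)\neq0$. Proposition \ref{descent} and Theorem \ref{control} then show that $F\neq0$. By Proposition \ref{char}, $\fr X$ is torsion with characteristic ideal $(F/E)$. Put
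\[\mathcal C=\langle\Theta,\Theta\rangle E/F\in\mathrm{Frac}(\Lambda).\]

Let $x$ be regular with $\lambda(x)\neq0$, and let $Q$ be as in Proposition \ref{descent}. Combining that proposition with \eqref{value} and Theorem \ref{control}, we get
\begin{equation}\label{key}
\ord x(\mathcal C)=2\ord\lambda_Q-\delta(x).
\end{equation}
Hence $\ord x(d\,\mathcal C)\geq0$ for every $d$ in the large ideal $\fr d$. Lemma \ref{integral}, applied with the denominator $hF$, gives $\fr d\,\mathcal C\subseteq\Lambda$. Since $\Lambda$ is normal, $\mathcal C\in\Lambda$.

As $\J$ has rank one, $\mathcal L_p(\F/K)^2=\langle\Theta,\Theta\rangle\langle\Theta,\Theta\rangle^*$. The ideal $(F/E)$ is stable under $*$, so up to a unit
\begin{equation}\label{square}
\mathcal L_p(\F/K)^2=\mathcal C\,\mathcal C^*\,(F/E)^2.
\end{equation}
Thus $\mathcal L_p(\F/K)$ is non-zero and, by normality, divisible by $F/E$.
\end{proof}

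\begin{proof}[Proof of Theorem \ref{B}]
By \eqref{square}, it suffices to find one point at which $\mathcal C$ is a unit. By Proposition \ref{nonzero}, there is a classical point $x_0:\Lambda\to\cO$ whose restriction $\kappa$ to $\I$ maps $\langle\Theta,\Theta\rangle$ to a non-zero element of $\cO[[\Gamma_\infty]]$.

Let $e_0=\ord\prod_{q\mid N^-}(q-1)$. Fix $\nu>e_0+\delta(x_0)+\ord x_0(E\fr t)$, large enough for Lemma \ref{constancy} at $x_0$. By the Weierstrass preparation theorem, there is a character $\chi:\Gamma_\infty\to1+\varpi^\nu\cO$ such that the point $x=(\kappa,\chi)$ has $\lambda(x)\neq0$. By Lemma \ref{constancy}, $x$ is regular and $\delta(x)=\delta(x_0)$.

Take $n$ large, and let $Q$ be given by Proposition \ref{descent} for $x$. The notions of admissible prime and good sequence depend only on $\kappa$. So Proposition \ref{lift} applies, and gives $Q'$ and $g$. The Hida family through $g$ satisfies Assumption \ref{ass}, with $N^-Q$ and $N^+Q'$ in place of $N^-$ and $N^+$, and it inherits (Cyc). Let $y$ be its classical point corresponding to $g$. The lattices $T_x$, $T_{x_0}$ and $T_y$ agree modulo $\varpi^\nu$. So do their filtrations at $p$, because $\bar\rho$ is $p$-distinguished.

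We claim that $\Sel(y)=0$ and $\delta(y)=\delta(x_0)$. At the places dividing $Np$ we apply Lemma \ref{constancy}. At a place $v$ above $\ell\mid QQ'$, the residual local condition for $y$ is the image of $H^1(K_v,T_y)$, and its dimension is that of $H^0(K_v,T_y/\varpi)$. Let $W\subset T_y$ be the line fixed by inertia, which reduces to $W^+_\ell/\varpi$.
\begin{itemize}
\item If $\ell\mid Q$, then $W\simeq\cO(1)$ over $K_v$, and $H^1(K_v,W)$ surjects onto the two-dimensional space $H^1(K_v,W/\varpi)$. So the residual condition is the ordinary one.
\item If $\ell\mid Q'$, then Frobenius acts on $W$ by $-\ell$ and on $T_y/W$ by $-1$. The group $H^1_{\rm ur}(K_v,W)$ surjects onto the line $H^1_{\rm ur}(K_v,T_y/\varpi)$. So the residual condition is the unramified one. Moreover $H^2(K_v,T_y)=\cO/(1+\ell^{-1})$, so $\delta_v(y)=0$.
\end{itemize}
Thus $\Sel(y)[\varpi]=S_Q^{(1)}=0$, and the claim follows. Any prime of $Q'$ can serve as $\ell_0$ in Lemma \ref{RT}, so Proposition \ref{BSD} gives
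\begin{equation}\label{upper}
2\ord\lambda(y)\leq\delta(x_0).
\end{equation}

It remains to compare $\lambda(y)$ with $\lambda_Q$. View $\phi_Q\bmod\varpi^\nu$ as a function on $X_m(N^-Q,N^+)$. For $\ell\mid Q'$, choose coordinates at $\ell$ in which the torus is diagonal, and let $V_\ell$ be right translation by $\diag(1,\ell)$. Consider the function
\[\phi'=\prod_{\ell\mid Q'}(1+V_\ell)\,\phi_Q\quad\text{on }X_m(N^-Q,N^+Q').\]
On functions of level prime to $\ell$ we have $U_\ell=T_\ell-V_\ell$ and $U_\ell V_\ell=\ell$. Hence $U_\ell\phi'=-\phi'$, and $\phi'$ has all the eigenvalues of $g$ modulo $\varpi^\nu$.

The function $\phi'$ is non-zero modulo $\varpi$. Indeed, a function of level prime to $\ell$ which is killed by $1+V_\ell$ is invariant under $\mathrm{SL}_2(\Q_\ell)$, so it is Eisenstein by strong approximation. Now apply \eqref{almost} to $y$, noting that $\ell-1$ is a unit for $\ell\mid Q$. It shows that $\phi'$ is a unit multiple of $\phi_y$ modulo $\varpi^{\nu-e_0}$.

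Each $V_\ell$ permutes the Gross points $P_i(t)$ for fixed $i$, so each factor $1+V_\ell$ doubles the theta value at the trivial character. Since $\chi\equiv1\pmod{\varpi^\nu}$, it follows that $\lambda(y)$ is a unit multiple of $\lambda_Q$ modulo $\varpi^{\nu-e_0}$. By \eqref{upper} and the choice of $\nu$, we get $2\ord\lambda_Q\leq\delta(x)$. Then \eqref{key} shows that $x(\mathcal C)$ is a unit.

Cases (a) and (b) follow from the results recalled in \S\ref{cyc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $L$ be $F_\kappa$ or $\mathrm{Frac}(\I)$, and map $\Lambda$ to $L$ through the trivial character of $\Gamma_\infty$. The images of $E$ and $\fr t$ are non-zero, and $\T\otimes_\I L$ has no local cohomology at the places dividing $N$. So $H^1(C^\bullet\otimes_\Lambda L)=\tilde H^1_f(K,\T\otimes_\I L)$. This space vanishes if and only if $F$ has non-zero image in $L$.

By Theorem \ref{structure}, $\J\otimes_\I L$ is a line, and the pairing on it is non-degenerate. So $\mathcal J_0$ has non-zero image in this line if and only if $\langle\Theta,\Theta\rangle$ has non-zero image in $L$. The assertions now follow from the identity $E\,\langle\Theta,\Theta\rangle=\mathcal CF$, since $\mathcal C$ lies in $\Lambda$ and is a unit under (Cyc).
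\end{proof}

\end{document}
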